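\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Tt}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\lstar}{\log_2^*}

\title{A Short Proof of the Comparison Between Expectation Threshold and Fractional Expectation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that every nontrivial increasing family $\Ff$ on a ground set of size $N$ satisfies
\[
q_f(\Ff)\le128\,q(\Ff)\le64\lstar(N+2)\,q(\Ff).
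\]
This contains the log-star comparison of Fang and Wang, including its constant. It also lowers the constant in OpenAI's solution of Talagrand's conjecture from $25\cdot512^4$ to $128$. We keep OpenAI's random coloring, but obtain the cover by minimizing one explicit potential. No truncated weights, selector theorem, linear programming or iteration are needed.
\end{abstract}

\section{Introduction}

An increasing family can be covered either by sets or by weighted sets. The question considered here is how much density is lost in passing from the weighted kind of cover to the unweighted kind.

Fix a finite set $V$ with $N=|V|\ge1$ and an increasing family $\Ff\subseteq2^V$ that is nontrivial, meaning $\Ff\ne\varnothing$ and $\varnothing\notin\Ff$. A family $\Gg$ \emph{covers} $\Ff$ if each member of $\Ff$ has a subset in $\Gg$. For $0<p<1$, the family $\Ff$ is \emph{$p$-small} if it has a cover with $\sum_{G\in\Gg}p^{|G|}\le1/2$. It is \emph{weakly $p$-small} if some numbers $\lambda_S\ge0$, $S\subseteq V$, satisfy
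\begin{equation}\label{eq:weak}
\sum_{S\subseteq I}\lambda_S\ge1\quad\text{for all }I\in\Ff,
\qquad
\sum_{S\subseteq V}\lambda_Sp^{|S|}\le\frac12.
\end{equation}
Taking the supremum of $p$ in the two definitions gives the expectation threshold $q(\Ff)$ and the fractional expectation threshold $q_f(\Ff)$.

Both are lower bounds for the threshold $p_c(\Ff)$ of $\Ff$. Kahn and Kalai~\cite{KK} predicted that $q(\Ff)$ determines $p_c(\Ff)$ up to a logarithmic factor. This was proved with $q_f$ in place of $q$ by Frankston, Kahn, Narayanan and Park~\cite{FKNP}, and in full by Park and Pham~\cite{PPkk}. In particular, $q_f/q=O(\log(N+2))$.

Better bounds came from the selector-process theorem of Park and Pham~\cite{PPsel}, which Bednorz, Martynek and Meller~\cite{BMM} reproved using truncated weights. Dubroff, Kahn and Park~\cite{DKP} and Pham~\cite{Pham} used selector estimates to round fractional covers supported on sets of bounded size. Together with a sampling argument of Fischer and Person~\cite{FP}, Pham's result gives a loss of order $\log\log N$. Park~\cite{Park} then obtained a loss of order $\max\{1,\log\log(1/q(\Ff))\}$. Fang and Wang~\cite[Theorem~1]{FW} proved
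\begin{equation}\label{eq:FW}
q_f(\Ff)\le64\lstar(N+2)\,q(\Ff),
\end{equation}
where $\lstar x$ counts the applications of $\log_2$ needed to bring $x$ down to at most $1$. All of these bounds are steps toward the following statement.

\begin{conjecture}[{Talagrand \cite[Conjecture~6.3]{Tal}}]\label{con:tal}
The ratio $q_f(\Ff)/q(\Ff)$ is bounded by an absolute constant.
\end{conjecture}

\begin{remark}
OpenAI~\cite{OAI} has proved Conjecture~\ref{con:tal} with the constant $25\cdot512^4$. This improves the order of growth in \eqref{eq:FW}, but yields \eqref{eq:FW} as stated only when $\lstar(N+2)$ exceeds $10^{10}$.
\end{remark}

The comparison also bears on Talagrand's discrete convexity problem. For $\Aa\subseteq2^V$, let $\Aa^{(2)}$ consist of the subsets of $V$ that lie in no union of two members of $\Aa$, and let $\mu_p$ be the Bernoulli-$p$ product measure. Li's fractional convexity theorem~\cite{Li}, combined with the duality in \cite[Proposition~6.7]{Tal}, says that
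\begin{equation}\label{eq:Li}
\mu_p(\Aa)>1/2\quad\Longrightarrow\quad\Aa^{(2)}\text{ is weakly $(p/2)$-small}.
\end{equation}
We use this only in Corollary~\ref{cor:convex}.

\subsection{The Main Result and Some Notation}

\begin{theorem}\label{thm:main}
Let $\Ff$ be a nontrivial increasing family on a set of size $N\ge1$, and let $0<p<1$. If $\Ff$ is weakly $p$-small, then it is $(p/128)$-small, and hence $p/(64\lstar(N+2))$-small. Consequently,
\[
q_f(\Ff)\le128\,q(\Ff)\le64\lstar(N+2)\,q(\Ff).
\]
\end{theorem}

The two refinements in \cite{FW}, in terms of the largest minimal member and the VC dimension, follow as well in their form with an unspecified absolute constant. Applying the theorem to \eqref{eq:Li} gives the next statement, which appears in \cite{FW} with a log-star loss and in \cite{OAI} with a larger constant.

\begin{corollary}\label{cor:convex}
If $\mu_p(\Aa)>1/2$, then $\Aa^{(2)}$ is $(p/256)$-small.
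\end{corollary}

The closest earlier argument is that of \cite{OAI}, and our outline comes from it. We take from there the random coloring with geometric probabilities, the exponential variables of Lemma~\ref{lem:low}, the use of recolored sets as a cover, the move that raises one color by one, and the choice of a witness from the final coloring and some counts. These devices develop the minimum fragments of \cite{PPsel,Pham}. Turning a fractional cover into vertex weights goes back to \cite{DKP,Pham}.

The new ingredient is the potential \eqref{eq:potential}, whose penalty term is a sum of order statistics of the weights. In \cite{OAI}, a recoloring must pass two feasibility tests at every color, each color having its own real cutoff. A maximal truncation lemma, after \cite{BMM}, then locates the recolored vertices, and they are counted according to the matrix of old and new colors. Here the tests, the cutoffs and the truncation lemma all disappear: comparing two values of the potential bounds the rank of each recolored vertex directly. The old colors are never recorded, so the count is one application of the multinomial theorem. We also use none of the steps of \cite{FW}, namely core extraction from optimal fractional covers, the tower recursion, and the final randomized rounding.

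For the rest of the paper, fix $\lambda$ satisfying \eqref{eq:weak} and put $q=p/128$.

\begin{definition}
Let $\pi_i=24\cdot16^iq$ for $i\ge0$, and let $L$ be the least integer with $\pi_0+\dots+\pi_L\ge1$. A \emph{coloring} is a map $V\to\{0,\dots,L\}$. In the \emph{random coloring}, each vertex independently receives color $i<L$ with probability $\pi_i$, and color $L$ with the remaining probability, which is at most $\pi_L$.
\end{definition}

\begin{definition}
For $J\in\Ff$, a vertex $x$ and a coloring $b$, put
\[
w_J(x)=\sum_{S:\ x\in S\subseteq J}\lambda_S,
\qquad
H_J(b)=\sum_{x\in V}w_J(x)\Bigl(b(x)-\frac13\Bigr).
\]
Let $\Bb$ be the set of colorings $b$ such that $H_J(b)\le0$ for some $J\in\Ff$. Write $w_J^*(1)\ge w_J^*(2)\ge\cdots$ for the $N$ values $w_J(x)$ in decreasing order, followed by zeros.
\end{definition}

\section{The Rank-Penalty Argument}

\begin{lemma}[A first moment]\label{lem:low}
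The random coloring $a$ satisfies $\PP(a\in\Bb)\le1/2$.
\end{lemma}

\begin{proof}
The variables $Y_x=64^{1/3-a(x)}$ are independent, and
\[
\EE Y_x\le\sum_{i\ge0}24\cdot16^iq\cdot4\cdot64^{-i}=128q=p.
\]
So $X=\sum_S\lambda_S\prod_{x\in S}Y_x$ has mean at most $1/2$ by \eqref{eq:weak}. If $H_J(a)\le0$ for some $J\in\Ff$, then $e^u\ge1+u$ gives
\[
X\ge\sum_{S\subseteq J}\lambda_S\Bigl(1+\sum_{x\in S}\ln Y_x\Bigr)
=\sum_{S\subseteq J}\lambda_S-(\ln64)H_J(a)\ge1.
\]
Now apply Markov's inequality.
\end{proof}

Starting from a coloring outside $\Bb$, we will lower some colors in order to enter $\Bb$, and charge a penalty for doing so. For a coloring $b$ and a vector $n=(n_0,\dots,n_{L-1})$ of nonnegative integers, define
\begin{equation}\label{eq:potential}
\Phi_J(b,n)=H_J(b)+\sum_{i=0}^{L-1}\ \sum_{k=1}^{n_0+\dots+n_i}w_J^*(4^{i+1}k).
\end{equation}
For every pair $(b,n)$, fix once and for all a member $J(b,n)\in\Ff$ that minimizes $\Phi_J(b,n)$.

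If $T\subseteq V$ and $b<L$ on $T$, the \emph{type} of $T$ under $b$ is the vector $n$ with $n_i=|\{x\in T:b(x)=i\}|$. Let $\Tt(b)$ be the family of nonempty such sets $T$ for which
\begin{equation}\label{eq:heavy}
w_J(x)>w_J^*\bigl(4^{b(x)+1}|T|\bigr)\quad\text{for all }x\in T,
\end{equation}
where $J=J(b,n)$ and $n$ is the type of $T$.

\begin{lemma}[A heavy fragment]\label{lem:fragment}
For every coloring $a\notin\Bb$ and every $I\in\Ff$, there are $b\in\Bb$ and $T\in\Tt(b)$ such that $T\subseteq I$ and $a=b$ outside $T$.
\end{lemma}

\begin{proof}
Consider the colorings $b\le a$ that agree with $a$ outside $I$. For each of them, let $T_b=\{x:b(x)<a(x)\}\subseteq I$, let $n^b$ be the type of $T_b$ under $b$, and put
\[
\Psi(b)=\min_{J\in\Ff}\Phi_J(b,n^b).
\]
Choose $b$ to minimize $\Psi$ and, subject to that, to maximize $\sum_xb(x)$. Write $T=T_b$, $n=n^b$ and $J=J(b,n)$.

We first show that $\Psi(b)\le0$. Let $W=\sum_xw_I(x)$. Splitting the decreasing sequence $w_I^*$ into blocks of length $r$ shows that $\sum_{k\ge1}w_I^*(rk)\le W/r$. Since $w_I$ vanishes outside $I$, the competitor $b_0$ that is zero on $I$ satisfies
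\[
\Psi(b_0)\le\Phi_I(b_0,n^{b_0})\le-\frac W3+\sum_{i\ge0}\frac{W}{4^{i+1}}=0.
\]
The penalty is nonnegative, so $H_J(b)\le\Psi(b)\le0$. Thus $b\in\Bb$. In particular $b\ne a$, and $T$ is nonempty.

Now take $x\in T$, and put $i=b(x)$ and $s=n_0+\dots+n_i$, so that $1\le s\le|T|$. Raising the color of $x$ to $i+1$ gives another competitor $b'$. This change increases $H_J$ by $w_J(x)$. It increases none of the partial sums $n_0+\dots+n_j$, and lowers the one with $j=i$ from $s$ to $s-1$. Hence the penalty falls by at least $w_J^*(4^{i+1}s)$. By the choice of $b$,
\[
\Psi(b)<\Psi(b')\le\Phi_J(b',n^{b'})\le\Psi(b)+w_J(x)-w_J^*(4^{i+1}s).
\]
Therefore $w_J(x)>w_J^*(4^{i+1}s)\ge w_J^*(4^{i+1}|T|)$, which is \eqref{eq:heavy}.
\end{proof}

\begin{lemma}[Few heavy fragments]\label{lem:count}
Every coloring $b$ satisfies
\[
\sum_{T\in\Tt(b)}\ \prod_{x\in T}\frac{q}{\pi_{b(x)}}\le\frac12.
\]
\end{lemma}

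\begin{proof}
Fix a type $n$ with $\sum_in_i=t\ge1$. This fixes $J=J(b,n)$. Fewer than $4^{i+1}t$ vertices have $w_J(x)>w_J^*(4^{i+1}t)$, so by \eqref{eq:heavy} at most $\prod_i(4^{i+1}t)^{n_i}/n_i!$ members of $\Tt(b)$ have type $n$. Each contributes $\prod_i(24\cdot16^i)^{-n_i}$. By the multinomial theorem, the sets of size $t$ contribute at most
\[
\sum_{n_0+\dots+n_{L-1}=t}\ \prod_{i<L}\frac1{n_i!}\Bigl(\frac{t}{6\cdot4^i}\Bigr)^{n_i}
=\frac1{t!}\Bigl(\sum_{i<L}\frac t{6\cdot4^i}\Bigr)^t
\le\frac{(2t/9)^t}{t!}=:u_t.
\]
Here $u_1=2/9$, $u_2=8/81$, and $u_{t+1}/u_t=\frac29(1+1/t)^t<2e/9<11/18$. Hence
\[
\sum_{t\ge1}u_t\le\frac29+\frac8{81}\cdot\frac{18}7=\frac{10}{21}<\frac12.\qedhere
\]
\end{proof}

\section{Averaging and the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The cover and its mean cost.}
For a coloring $a$, let
\[
\Gg(a)=\{T:\ T\in\Tt(b)\text{ for some }b\in\Bb\text{ with }a=b\text{ outside }T\}.
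\]
By Lemma~\ref{lem:fragment}, $\Gg(a)$ covers $\Ff$ whenever $a\notin\Bb$. Now let $a$ be the random coloring. Since $b<L$ on every $T\in\Tt(b)$, independence and Lemmas~\ref{lem:count} and~\ref{lem:low} give
\begin{align*}
\EE\sum_{T\in\Gg(a)}q^{|T|}
&\le\sum_{b\in\Bb}\ \sum_{T\in\Tt(b)}q^{|T|}\,\PP(a=b\text{ outside }T)\\
&=\sum_{b\in\Bb}\PP(a=b)\sum_{T\in\Tt(b)}\ \prod_{x\in T}\frac q{\pi_{b(x)}}
\ \le\ \frac12\,\PP(a\in\Bb)\ \le\ \frac14.
\end{align*}
As $\PP(a\notin\Bb)\ge1/2$, some $a\notin\Bb$ has $\sum_{T\in\Gg(a)}q^{|T|}\le1/2$. So $\Ff$ is $q$-small, with $q=p/128$.

\textbf{The log-star form.}
Since $\log_2(N+2)\ge\log_23>1$, we have $\lstar(N+2)\ge2$, and so $p/(64\lstar(N+2))\le q$. Lowering the density does not increase the cost of a cover, so $\Ff$ is also $p/(64\lstar(N+2))$-small. The threshold inequalities follow on taking the supremum over $p$.
\end{proof}

\section*{Statement on AI Usage}

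This note and its proof were produced by an AI system. They have not been checked by a human referee or by a proof assistant.

\end{document}
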